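\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\RA}{\mathcal{R}_{A}}
\newcommand{\RB}{\mathcal{R}_{B}}
\newcommand{\RAB}{\mathcal{R}_{AB}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\result}[1]{\begin{center}\parbox{.92\textwidth}{\itshape #1}\end{center}}

\title{Disentanglement by Local Operations in Algebraic Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Clifton and Halvorson showed that no pure or projective operation in one
spacetime region can disentangle a Reeh-Schlieder state from a strictly
spacelike-separated region. They left the case of arbitrary operations open.
We settle it: no local operation succeeds, and from the state it leaves behind
one can still filter out maximally entangled pairs of any dimension, to any
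accuracy. We then allow experimenters in both regions to act, communicate and
postselect, and show that a generic state retains infinite relative entropy of
entanglement under every such protocol with discrete outcomes. The vacuum,
however, is an exception. Under the standard nuclearity condition, two
independent, nonselective, strictly local operations disentangle it exactly,
without changing the state of either region. With shared randomness they can
turn it into any product state.
\end{abstract}

\begin{quote}
``\ldots the vacuum is 1-distillable, even when Alice and Bob operate in
arbitrarily small spacetime regions, and arbitrarily far apart in a Minkowski
spacetime'' Verch and Werner (2005, Sec.~1).
\end{quote}

\section*{1. Introduction}

In their survey of algebraic quantum field theory (AQFT), Halvorson and
M\"{u}ger (2006) report the view that, because local algebras are of type III,
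``it is impossible to disentangle local systems from their environment''. The
view rests on a theorem of Clifton and Halvorson (2001, Sec.~4; henceforth,
CH). Let Alice and Bob occupy strictly spacelike-separated regions $O_{A}$ and
$O_{B}$, and let the field be in a state given by a vector cyclic for Bob's
algebra $\alg{A}(O_{B})$. By the Reeh-Schlieder theorem, any vector of bounded
energy will do. CH prove that Alice cannot disentangle the two regions by an
operation with a single Kraus operator in $\alg{A}(O_{A})$, nor by a projective
measurement. They point out that their proof does not reach operations with
several arbitrary Kraus operators, and they raise the question of how far it
extends. Bob, moreover, is given nothing to do. Is the entanglement really
indestructible, or have the experimenters been given too few tools?

A pair of qubits shows why the question needs an answer. Suppose Alice applies
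one of the four unitaries $I,\sigma_{1},\sigma_{2},\sigma_{3}$ to her qubit,
chosen at random. None of them alters the amount of entanglement. Yet their
mixture sends every density operator $D$ to a product,
\begin{equation}
\frac{1}{4}\sum_{j=0}^{3}(\sigma_{j}\otimes I)D(\sigma_{j}\otimes I)
=\frac{1}{2}I\otimes D_{B}\qquad(\sigma_{0}=I).
\end{equation}
So the failure of each of an operation's pure components to disentangle a state
tells us nothing about the operation itself.

Much has been learned since about entanglement in AQFT. Verch and Werner (2005)
showed that cyclic states are distillable, strengthening the result of
Halvorson and Clifton (2000) that they are entangled. But Alice's operation
need not preserve cyclicity. Keyl \emph{et al} (2006), Crann \emph{et al}
(2020) and van Luijk \emph{et al} (2024) developed the theory of entanglement
between a factor and its commutant. For a type III factor, however, such a pair
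has no unentangled states at all, whereas strictly separated regions with the
split property have many. For such regions, Hollands and Sanders (2018) showed
that nuclearity conditions make the vacuum's relative entropy of entanglement
finite. It has also long been known that Alice can disentangle any state if she
may operate in a region \emph{larger} than $O_{A}$ (Werner 1987; CH, Sec.~4;
see Valente 2013 for discussion). To our knowledge, none of this work decides
what can be achieved by general operations confined to the regions themselves.

We shall prove three results. First, the theorem of CH holds for \emph{every}
operation Alice can perform in $O_{A}$. Indeed, the operational content of the
Reeh-Schlieder theorem survives: by one further pure operation each, she and
Bob can still approximate any pure state of the whole field. Second, for a norm
dense $G_{\delta}$ set of states, even Alice and Bob together must fail. They
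may exchange discrete classical messages and discard any runs they like, and
the relative entropy of entanglement of what remains is infinite. Third, this
generic set does not contain the vacuum of a theory satisfying the usual
nuclearity condition. There are nonselective operations $T_{A}$ in $O_{A}$ and
$T_{B}$ in $O_{B}$ which together disentangle the vacuum exactly, although no
operation in just one of the regions does.

Section 2 fixes our definitions. In Section 3 we show that any local operation
can be nearly undone on a suitable subspace, and deduce the first result.
Section 4 obtains the second from a Baire category argument. In Section 5 we
show that a strictly local operation can erase the differences between any
finite number of states, and combine this with nuclearity to obtain the third.

\section*{2. Entanglement, Local Operations, and \\ Classical Communication}

Throughout, $\RA$ and $\RB$ are commuting von Neumann algebras on a separable
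Hilbert space $\Hs$, and $\RAB=(\RA\cup\RB)''$. In the application to field
theory, $\RA=\alg{A}(O_{A})$ and $\RB=\alg{A}(O_{B})$. States are always
normal, and $\rho_{x}$ is the state induced by a nonzero vector $x$.

An operation is a map $T(Z)=\sum_{i}K_{i}^{*}ZK_{i}$ on $\alg{B}(\Hs)$, with
countably many Kraus operators satisfying $\sum_{i}K_{i}^{*}K_{i}\leq I$. It is
nonselective if $T(I)=I$. It takes a state $\rho$ with $\rho(T(I))\neq 0$ to
$\rho^{T}=\rho\circ T/\rho(T(I))$. For a pure operation, which has a single
Kraus operator $K$, we write $\rho^{K}$. This state is unchanged when $K$ is
rescaled, so we need not insist that $\|K\|\leq 1$. An operation is \emph{local}
to $\RA$ if all its Kraus operators lie in $\RA$; CH (Sec.~2) derive this form
from the requirement that the operation not disturb $\RA'$. An operation is
\emph{separable} if each Kraus operator is a product $A_{i}B_{i}$, with
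$A_{i}\in\RA$ and $B_{i}\in\RB$. Every protocol consisting of finitely many
rounds of local operations with discrete outcomes, classical communication and
postselection is a separable operation.

By a product functional we mean a positive functional $\omega$ of norm one on
$\RAB$, normal or not, with $\omega(AB)=\omega(A)\omega(B)$ for all $A\in\RA$
and $B\in\RB$. A state is \emph{unentangled} if its restriction to $\RAB$ is a
weak-$^{*}$ limit of convex combinations of product functionals. Admitting
non-normal functionals here can only strengthen our negative results. For our
positive results we use the narrowest notion instead: a \emph{mixture of
products} is a countable convex combination of normal product states.

Two consequences of the definition will be used repeatedly. An inequality
$\omega(Z)\leq c$ that holds for all product functionals holds for all
unentangled states. And if $\sigma$ is unentangled, so is $\sigma^{AB}$ whenever
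it is defined, because the map $\omega\mapsto\omega((AB)^{*}\cdot AB)$ is
linear, weak-$^{*}$ continuous, and sends product functionals to multiples of
product functionals.

The relative entropy of entanglement $E_{R}(\omega)$ is the infimum of Araki's
relative entropy $S(\omega\|\sigma)$ over the unentangled states $\sigma$ of
$\RAB$, and is infinite if there are none. It vanishes on unentangled states.
We need only the monotonicity of relative entropy under measurements (Ohya and
Petz 1993, Ch.~5). Applied to the two-outcome measurement $\{W,I-W\}$, where
$0\leq W\leq I$, it gives
\begin{equation}\label{eq:entropy}
S(\omega\|\sigma)\geq\omega(W)\ln\frac{1}{\sigma(W)}-\ln 2 .
\end{equation}
In particular, $S(\omega\|\sigma)=\infty$ if $\sigma(W)=0<\omega(W)$.

Finally, a nonzero projection $P$ in a von Neumann algebra $\alg{R}$ is abelian
if $P\alg{R}P$ is abelian. Type III algebras have no such projections. If
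$\alg{R}$ has none, then for every $d$, each nonzero projection $P\in\alg{R}$ is
a sum of $d$ equivalent orthogonal projections (Kadison and Ringrose
(henceforth, KR) 1997, Lemma 6.5.6). Equivalently, $\alg{R}$ contains
$d\times d$ matrix units $\{E_{jk}\}$ with $\sum_{j}E_{jj}=P$.

\section*{3. The Reeh-Schlieder Theorem and \\ Arbitrary Mixing Operations}

Let $T\neq 0$ be any operation local to $\RA$, with its Kraus operators ordered
so that $K_{1}\neq 0$. Our plan is to find a subspace on which a single further
operator turns all the $K_{i}$, nearly, into multiples of the identity.
Compressing finitely many operators to scalars is a familiar device, both in
the excision of states (Akemann \emph{et al} 1986) and in the construction of
error-correcting codes (Knill \emph{et al} 2000). Here we must also control an
infinite tail.

Fix $0<\eta<1/2$. Choose $\delta>0$ so that the spectral projection $Q$ of
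$K_{1}^{*}K_{1}$ for $[\delta,1]$ is nonzero. Let $f(t)=1/t$ on $[\delta,1]$
and $f(t)=0$ elsewhere, and put
\begin{equation}
L_{0}=f(K_{1}^{*}K_{1})K_{1}^{*},\qquad C_{i}=L_{0}K_{i}Q .
\end{equation}
Then $C_{i}\in Q\RA Q$, $C_{1}=Q$, and
$\sum_{i}C_{i}^{*}C_{i}\leq\|L_{0}\|^{2}Q$. The tails
$D_{n}=\sum_{i>n}C_{i}^{*}C_{i}$ therefore tend strongly to zero. So there are
an $n\geq 1$ and a unit vector $z\in Q\Hs$ with $(z,D_{n}z)<\eta^{2}/2$. It
follows that the spectral projection $P_{1}\leq Q$ of $D_{n}|_{Q\Hs}$ for
$[0,\eta^{2}/2]$ is nonzero.

It remains to deal with $C_{2},\ldots,C_{n}$. Given a nonzero projection
$P'\in\RA$ and a self-adjoint $X\in\RA$, pick $\lambda$ in the spectrum of
$P'XP'|_{P'\Hs}$, and let $P''\leq P'$ be the spectral projection of that
operator for a short open interval about $\lambda$. Then $P''\neq 0$, and
$\|P''XP''-\lambda P''\|$ is as small as we please. The same bound holds for
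every subprojection of $P''$. Starting from $P_{1}$, apply this step in turn to
the real and imaginary parts of $C_{2},\ldots,C_{n}$. We arrive at a nonzero
projection $P\leq P_{1}$ in $\RA$, and numbers $c_{1}=1,c_{2},\ldots,c_{n}$,
such that $\|PC_{i}P-c_{i}P\|^{2}\leq\eta^{2}/(2n)$ for $i\leq n$. Set
$c_{i}=0$ for $i>n$, and $L=PL_{0}$. Since $LK_{i}y=PC_{i}Py$ for $y\in P\Hs$,
we obtain
\begin{equation}\label{eq:undo}
\sum_{i}\|LK_{i}y-c_{i}y\|^{2}\leq\frac{\eta^{2}}{2}+(y,D_{n}y)\leq\eta^{2}
\quad\mbox{for every unit vector }y\in P\Hs .
\end{equation}

Now let $x$ be cyclic for $\RB$. Then $x$ is separating for $\RA$, so
$K_{1}x\neq 0$ and $\rho_{x}^{T}$ is defined. There is no reason for $x$ to lie
in $P\Hs$. But Bob can steer it there, and since his operators commute with
Alice's, he can do so after she has acted. To make this precise, let
$\{e_{i}\}$ be the standard basis of $\ell^{2}$, let $c=\sum_{i}c_{i}e_{i}$, and
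define a bounded operator $V:\Hs\rightarrow\Hs\otimes\ell^{2}$ by
$Vw=\sum_{i}LK_{i}w\otimes e_{i}$. Given a unit vector $y\in P\Hs$, use
cyclicity to choose $B\in\RB$ with $\|V(Bx-y)\|\leq\eta$. By (\ref{eq:undo}),
\begin{equation}\label{eq:close}
\Big\|\sum_{i}LBK_{i}x\otimes e_{i}-y\otimes c\Big\|
=\|VBx-y\otimes c\|\leq 2\eta .
\end{equation}
The two vectors compared here induce on $\alg{B}(\Hs)\otimes I$ the states
$(\rho_{x}^{T})^{LB}$ and $\rho_{y}$. As $\|y\otimes c\|\geq 1$, both vectors
are nonzero, and their normalizations differ by at most $4\eta$. Hence, as
states of $\alg{B}(\Hs)$,
\begin{equation}\label{eq:states}
\|(\rho_{x}^{T})^{LB}-\rho_{y}\|\leq 8\eta .
\end{equation}
When $\RA$ is a type III factor, the restriction to $P\Hs$ can be removed. For
there is then an isometry $W\in\RA$ with $WW^{*}=P$. Given any unit vector
$y'\in\Hs$, take $y=Wy'$ and apply $W^{*}\otimes I$ to both vectors in
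(\ref{eq:close}). This yields (\ref{eq:states}) with $W^{*}L$ in place of $L$
and $y'$ in place of $y$.

To draw conclusions about entanglement, we need assume only that $\RA$ has no
abelian projections. Take $d\times d$ matrix units $\{E_{jk}\}\subseteq\RA$
with $\sum_{j}E_{jj}=P$, and suppose for the moment that $\RB$ contains
$d\times d$ matrix units $\{F_{jk}\}$ with $PF_{11}\neq 0$. Then
$E_{11}F_{11}\neq 0$, because $PF_{11}=\sum_{j}E_{j1}(E_{11}F_{11})E_{1j}$. So
\begin{equation}\label{eq:Phi}
\Phi=\frac{1}{d}\sum_{j,k=1}^{d}E_{jk}F_{jk}
\end{equation}
is a nonzero subprojection of $P$. It tests whether the two $d$-level systems
are in the standard maximally entangled state. For a product functional
$\omega$, the matrices $[\omega(E_{jk})]$ and $[\omega(F_{jk})]$ are positive
with trace at most one, so $\omega(\Phi)\leq 1/d$. The same bound then holds
for all unentangled states. But if we choose $y$ in the range of $\Phi$,
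(\ref{eq:states}) gives $(\rho_{x}^{T})^{LB}(\Phi)\geq 1-8\eta$. For $d\geq 2$
and $\eta<1/16$ this state is entangled, and therefore so is $\rho_{x}^{T}$.

We still owe the matrix units $\{F_{jk}\}$. If $\RB$ has no abelian
projections, choose them with $\sum_{j}F_{jj}=I$. Then
$P=\sum_{j}F_{j1}(PF_{11})F_{1j}$ shows that $PF_{11}\neq 0$. For $d=2$, no
assumption on $\RB$ is needed beyond cyclicity. The von Neumann algebra $\RB P$
on $P\Hs$ has the cyclic vector $Px$. Were it abelian, it would be maximal
abelian (KR 1997, Cor.~7.2.16), and so would contain the nonabelian algebra
$P\RA P$, with which it commutes. Thus $\RB P$ is nonabelian, and contains
nonzero $2\times 2$ matrix units. These lift to $\RB$, since $B\mapsto BP$
restricts to an isomorphism from a direct summand of $\RB$ onto $\RB P$. We
have now established the following.

\result{One-Sided Result: Let $x$ be cyclic for $\RB$, let $\RA$ have no
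abelian projections, and let $T$ be any nonzero operation local to $\RA$.

(a) The state $\rho_{x}^{T}$ is entangled across $(\RA,\RB)$.

(b) If $\RB$ has no abelian projections either, then for every $d$ and
$\epsilon>0$ there are $A\in\RA$, $B\in\RB$, and a projection $\Phi$ of the form
(\ref{eq:Phi}), with $(\rho_{x}^{T})^{AB}(\Phi)>1-\epsilon$.

(c) If $\RA$ is a type III factor, every pure state of $\alg{B}(\Hs)$ is a norm
limit of states $(\rho_{x}^{T})^{AB}$ with $A\in\RA$ and $B\in\RB$.}

Part (a) answers the question of CH. It also dispenses with the Schlieder
property that their proof uses, so it applies to every bounded energy vector and
any two spacelike-separated regions with type III algebras. Its hypothesis on
$\RA$ cannot be weakened. If $P\in\RA$ is abelian, then $P\RA P$ is central in
$P\RAB P$, so every extreme point of the set of positive norm-one functionals
on $P\RAB P$ is a product functional. By the Krein-Milman theorem,
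$\rho_{x}^{P}$ is then unentangled. Part (b) shows that the distillability
found by Verch and Werner withstands arbitrary local noise on one side.

\section*{4. Separable Operations and \\ Generic Entanglement}

The argument just given breaks down if Bob is also a source of noise, for his
steering operator need not commute with his own Kraus operators. We shall see
in Section 5 that the conclusion itself can then fail. Nevertheless, CH's claim
that a \emph{dense set} of states resists disentanglement remains true, and we
prove it by a different method. As in Clifton and Halvorson (2000) and Eisert
\emph{et al} (2002), we perturb an arbitrary state by a small admixture of a
very highly entangled one. The new difficulty is that the same admixtures must
survive all of the uncountably many operations that Alice and Bob could choose.
We meet it by using entangled states that no product of positive operators can
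suppress. Throughout this section, neither $\RA$ nor $\RB$ has abelian
projections.

The finite-dimensional ingredient is a random subspace, of the kind studied by
Hayden \emph{et al} (2006). For each $d>2000$ there is a projection $\Pi$ of
rank $r=2000d$ on $\mathbb{C}^{d}\otimes\mathbb{C}^{d}$ such that
\begin{equation}\label{eq:random}
\frac{1000}{d}\leq(a\otimes b,\Pi\,a\otimes b)\leq\frac{3000}{d}
\quad\mbox{for all unit vectors }a,b .
\end{equation}
To see this, choose $\Pi$ uniformly at random and fix a unit vector $v$. The
probability that $(v,\Pi v)\geq tr/d^{2}$ for a given $t>1$, or that
$(v,\Pi v)\leq tr/d^{2}$ for a given $t<1$, is at most $\exp[r(1-t+\ln t)]$
(Dasgupta and Gupta 2003, Lemma 2.2, with real dimensions $2r$ and $2d^{2}$).
Put $X=\Pi-(r/d^{2})I$. Taking $t=9/8$ and $t=7/8$, we find that
$|(v,Xv)|>r/(8d^{2})$ with probability at most $2e^{-r/140}$. Now the unit
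sphere of $\mathbb{C}^{d}$ has a $\frac14$-net with at most $9^{2d}$ points, and
$2\cdot 9^{4d}e^{-r/140}<1$. So for some $\Pi$ we have
$|(a\otimes b,X\,a\otimes b)|\leq r/(8d^{2})$ for all $a,b$ in the net. The norm
of a self-adjoint matrix is at most twice the largest modulus of its quadratic
form on a $\frac14$-net. Using this once in each variable gives the bound
$r/(2d^{2})$ for all unit $a,b$, which is (\ref{eq:random}).

Next we place these projections inside $\RAB$. The centralizer of a state
$\phi$ of $\alg{R}$ consists of the $X\in\alg{R}$ with $\phi(XY)=\phi(YX)$ for
all $Y\in\alg{R}$. Haagerup and St\o rmer (1990, Thm.~11.1) proved that a
$\sigma$-finite von Neumann algebra with no type I summand has a faithful state
whose centralizer is of type II$_{1}$. (For the hyperfinite type III$_{1}$
factors of field theory, this reflects the fact that they absorb the
hyperfinite II$_{1}$ factor tensorially.) Let $\phi$ be such a state of $\RA$,
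and put $d_{n}=2^{n^{2}}$ for $n\geq 4$. By repeatedly dividing projections, we
find an increasing sequence of unital subalgebras
$\alg{M}_{n}\cong M_{d_{n}}(\mathbb{C})$ in the centralizer of $\phi$. Choose
$\alg{N}_{n}\subseteq\RB$ in the same way. Then $\alg{M}_{n}$ and $\alg{N}_{n}$
generate a copy of $M_{d_{n}}(\mathbb{C})\otimes M_{d_{n}}(\mathbb{C})$, in which
we fix a projection $\Pi_{n}$ as in (\ref{eq:random}).

For $0\leq A\leq I$ in $\RA$, let $A^{(n)}$ be the average of $UAU^{*}$ over the
unitary group of $\alg{M}_{n}$. The map $A\mapsto A^{(n)}$ is the
$\phi$-preserving conditional expectation onto $\alg{M}_{n}'\cap\RA$. So if
$\xi$ is the GNS vector of $\phi$, then $A^{(n)}\xi$ is the orthogonal
projection of $A\xi$ onto the closure of $(\alg{M}_{n}'\cap\RA)\xi$. These
subspaces decrease, so $A^{(n)}\xi$ converges. Since $\xi$ is separating and the
sequence $A^{(n)}$ is bounded, $A^{(n)}$ converges strongly to some
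$\bar{A}\geq 0$, which commutes with every $\alg{M}_{n}$. Its range projection
$P_{A}$ does too, whence
\begin{equation}
\phi(P_{A}^{\perp}AP_{A}^{\perp})
=\phi(P_{A}^{\perp}A^{(n)}P_{A}^{\perp})\longrightarrow 0 .
\end{equation}
As $\phi$ is faithful, $A\leq P_{A}$. Define $B^{(n)}$, $\bar{B}$ and $P_{B}$
likewise for $0\leq B\leq I$ in $\RB$. The range projection of $\bar{A}\bar{B}$
is $P_{A}P_{B}\geq AB$. Therefore, for every state $\sigma$,
\begin{equation}\label{eq:support}
\sigma(AB)>0\quad\mbox{implies}\quad
\lim_{n}\sigma(A^{(n)}B^{(n)})=\sigma(\bar{A}\bar{B})>0 .
\end{equation}

We can now construct the admixtures. If $\RAB$ has no unentangled states,
$E_{R}$ is identically infinite and there is nothing to prove. Otherwise, take
a sequence $\sigma_{1},\sigma_{2},\ldots$ that is norm dense in the unentangled
states, and put $\sigma_{0}=\sum_{j\geq 1}2^{-j}\sigma_{j}$. This state is
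unentangled, and a positive operator that it annihilates is annihilated by
every unentangled state. The algebra $\RAB$ is the tensor product of
$\alg{M}_{n}\otimes\alg{N}_{n}$ with its relative commutant. Let $\omega_{n}$
be the product of the state $\theta_{n}=\Tr(\Pi_{n}\,\cdot\,)/(2000d_{n})$ on
the first factor with the restriction of $\sigma_{0}$ to the second. We claim
that, for all positive contractions $A\in\RA$ and $B\in\RB$,
\begin{equation}\label{eq:hide}
\omega_{n}(\Pi_{n})=1,\qquad
\omega_{n}(AB)\geq\frac{1}{2}\,\sigma_{0}(A^{(n)}B^{(n)}).
\end{equation}
The first statement is clear. For the second, expand $A=\sum E_{jk}A_{jk}$ in
matrix units of $\alg{M}_{n}$, with coefficients
$A_{jk}\in\alg{M}_{n}'\cap\RA$, so that $A^{(n)}=d_{n}^{-1}\sum_{j}A_{jj}$.
Expand $B=\sum F_{lm}B_{lm}$ similarly. What we must show is the case
$\omega=\sigma_{0}$ of
\begin{equation}
\sum_{j,k,l,m}\theta_{n}(E_{jk}F_{lm})\,\omega(A_{jk}B_{lm})
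\geq\frac{1}{2}\,\omega(A^{(n)}B^{(n)}),
\end{equation}
and it suffices to check this for product functionals $\omega$. For these, the
left side is $\theta_{n}(a\otimes b)$, where $a=[\omega(A_{jk})]$ and
$b=[\omega(B_{lm})]$ are positive matrices. By the lower bound in
(\ref{eq:random}) it is at least $\Tr(a)\Tr(b)/(2d_{n}^{2})$, which is the
right side.

Let $\alg{V}_{n}$ be the set of states $\omega$ of $\RAB$ such that
\begin{equation}\label{eq:open}
\big\|\omega-(1-n^{-1})\rho-n^{-1}\omega_{n}\big\|<n^{-2}
\quad\mbox{for some state }\rho .
\end{equation}
This set is norm open, and every state lies within $2/n$ of it. So
$\bigcup_{n\geq m}\alg{V}_{n}$ is open and dense for each $m$. By Baire's
theorem, the states that belong to infinitely many $\alg{V}_{n}$ form a dense
$G_{\delta}$ set $\alg{G}$.

Take $\omega\in\alg{G}$ and any separable operation $T$ with
$\omega(T(I))\neq 0$. Some Kraus operator $K$ of $T$ has $\omega(K^{*}K)>0$. By
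polar decomposition, $K$ is a positive multiple of $UA\,VB$. Here $A\in\RA$ and
$B\in\RB$ are positive contractions, and $U\in\RA$ and $V\in\RB$ are partial
isometries with $U^{*}UA=A$ and $V^{*}VB=B$. For $0\leq Z\leq I$ in $\RAB$,
write $\hat{Z}=UVZV^{*}U^{*}$. Dropping all the other Kraus operators, we see
that there is a constant $c>0$, independent of $Z$, with
\begin{equation}\label{eq:branch}
\omega^{T}(\hat{Z})\geq c\,\omega(AB\,Z\,AB).
\end{equation}
On the other hand, if $\sigma$ is unentangled, then $Z\mapsto\sigma(\hat{Z})$ is
an unentangled state multiplied by a number in $[0,1]$.

There are two cases. If $\sigma_{0}(AB)=0$, take $Z=AB$. Then
$\sigma(\hat{Z})=0$ for every unentangled $\sigma$. But
$\omega^{T}(\hat{Z})\geq c\,\omega((AB)^{3})>0$, because
$\omega((AB)^{2})>0$. So $E_{R}(\omega^{T})=\infty$ by (\ref{eq:entropy}). If
instead $\sigma_{0}(AB)>0$, take $Z=\Pi_{n}$. By (\ref{eq:support}) and
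(\ref{eq:hide}), there is a $\gamma>0$ with $\omega_{n}(AB)\geq\gamma$ for all
large $n$. The Cauchy-Schwarz inequality and $\omega_{n}(\Pi_{n})=1$ give
\begin{equation}
\omega_{n}(AB\,\Pi_{n}AB)\geq|\omega_{n}(\Pi_{n}AB)|^{2}
=\omega_{n}(AB)^{2}\geq\gamma^{2}.
\end{equation}
So (\ref{eq:open}) and (\ref{eq:branch}) imply that
$\omega^{T}(\hat{\Pi}_{n})\geq c(\gamma^{2}n^{-1}-n^{-2})$ for infinitely many
$n$. Meanwhile the upper bound in (\ref{eq:random}) gives
$\sigma(\hat{\Pi}_{n})\leq 3000\cdot 2^{-n^{2}}$ for every unentangled $\sigma$.
By (\ref{eq:entropy}), for infinitely many $n$,
\begin{equation}
E_{R}(\omega^{T})\geq c\,(\gamma^{2}n^{-1}-n^{-2})(n^{2}\ln 2-\ln 3000)-\ln 2 ,
\end{equation}
and the right side tends to infinity. Thus we have the

\result{Two-Sided Generic Result: If neither $\RA$ nor $\RB$ has abelian
projections, there is a norm dense $G_{\delta}$ set of states $\omega$ of $\RAB$
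such that, for every separable operation $T$ with $\omega(T(I))\neq 0$, the
state $\omega^{T}$ is entangled and has $E_{R}(\omega^{T})=\infty$.}

\noindent Neither a cyclic vector nor the split property was used. Nor is the
result a mere effect of infinite dimension. If $\RA$ is a type I factor,
however large, Alice can disentangle every state by measuring a complete family
of minimal projections.

\section*{5. Nuclearity and the Disentanglement \\ of the Vacuum}

It would be natural to expect the vacuum, which resists everything Alice can do
alone, to be among the states that resist Alice and Bob together. To show that
it is not, we first need to know how much control a strictly local operation
gives over a local state. On a type III$_{1}$ factor, unitaries connect any two
states approximately (Connes and St\o rmer 1978). On any type III factor, a
unitary can make finitely many states agree exactly with a given faithful state
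on a finite-dimensional subalgebra (Kawahigashi \emph{et al} 2013). We need
exact agreement on the whole algebra, and we obtain it in three steps. Let
$\alg{R}$ be any factor on $\Hs$, and write $\phi_{K}=\phi(K^{*}\cdot K)$,
without normalization.

The first step is to show that for nonzero positive normal functionals $\phi$
and $\psi$ on $\alg{R}$, there is a contraction $K\in\alg{R}$ with
$0\neq\phi_{K}\leq\psi$. We use Connes' $2\times 2$ matrix device and basic
modular theory (Takesaki 2003, Ch.~VIII). Let $S_{\phi}$ and $S_{\psi}$ be the
support projections. In $M_{2}(\alg{R})$, put $p=\mathrm{diag}(S_{\phi},0)$ and
$q=\mathrm{diag}(0,S_{\psi})$. The functional
$\theta(X)=\phi(X_{11})+\psi(X_{22})$ is faithful on the factor
$\alg{M}=(p+q)M_{2}(\alg{R})(p+q)$, and its modular group $\tau_{t}$ fixes $p$
and $q$. The subspace $q\alg{M}p$ is thus $\tau$-invariant, and it is nonzero
because $\alg{M}$ is a factor. By averaging one of its nonzero elements over
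$\tau_{t}$ against a sufficiently narrow Gaussian, we get a nonzero
$k\in q\alg{M}p$ that is entire analytic for $\tau$. If $\xi$ is the GNS vector
of $\theta$ and $J$ the modular conjugation, then $k\xi=k'\xi$, where
$k'=J\tau_{-i/2}(k^{*})J\in\alg{M}'$. Hence
$\theta(k^{*}Xk)\leq\|k'\|^{2}\theta(X)$ for all $X\geq 0$. The only nonzero
entry of $k$ is an operator $K=S_{\psi}KS_{\phi}$, and the inequality implies
that $\phi_{K}\leq\|k'\|^{2}\psi$. Also $\phi_{K}\neq 0$, since
$K=KS_{\phi}\neq 0$. Rescaling $K$ completes the step.

The second step is to show that if $\phi(I)=\psi(I)$, there is a nonselective
operation $T$ local to $\alg{R}$ with $\phi\circ T=\psi$. This is an exhaustion
argument in the manner of Kadison and Pedersen (1970). Choose
$K_{1},K_{2},\ldots\in\alg{R}$ successively, subject to
\begin{equation}
\sum_{i\leq n}K_{i}^{*}K_{i}\leq I,\qquad\sum_{i\leq n}\phi_{K_{i}}\leq\psi ,
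\end{equation}
and with $\phi(K_{n}^{*}K_{n})$ at least half the supremum $s_{n}$ of the values
available at stage $n$. Since $\sum_{n}\phi(K_{n}^{*}K_{n})\leq\phi(I)$, we have
$s_{n}\rightarrow 0$. Put $D=(I-\sum_{i}K_{i}^{*}K_{i})^{1/2}$ and
$\psi'=\psi-\sum_{i}\phi_{K_{i}}$, so that $\phi_{D}(I)=\psi'(I)$. If this number
were positive, the first step would supply a contraction $K$ with
$0\neq\phi_{KD}\leq\psi'$. But then $KD$ was available at every stage,
contradicting $s_{n}\rightarrow 0$. So $\phi_{D}=\psi'=0$, and the Kraus
operators $D,K_{1},K_{2},\ldots$ define the required $T$.

For the third step, let $\chi$ be a hermitian normal functional with
$\chi(I)=0$. In its Jordan decomposition $\chi=\chi_{+}-\chi_{-}$, the two parts
have equal norms and orthogonal supports. Let $Q$ be the support of $\chi_{+}$,
and choose a nonselective local $T'$ with $\chi_{+}\circ T'=\chi_{-}$. Then
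\begin{equation}
T(X)=QT'(X)Q+Q^{\perp}XQ^{\perp}
\end{equation}
is a nonselective local operation, and
$\chi\circ T=\chi_{+}\circ T'-\chi_{-}=0$. Now suppose we are given a state
$\phi$ and hermitian normal functionals $\gamma_{1},\ldots,\gamma_{m}$, and put
$\chi_{j}=\gamma_{j}-\gamma_{j}(I)\phi$. Choose $T_{1}$ to annihilate
$\chi_{1}$, then $T_{2}$ to annihilate $\chi_{2}\circ T_{1}$, and so on. Finally,
choose $T_{m+1}$ to carry $\phi\circ T_{1}\circ\cdots\circ T_{m}$ back to $\phi$.
The composite $T_{1}\circ\cdots\circ T_{m+1}$ establishes the

\result{Erasure Lemma: Given a state $\phi$ of a factor $\alg{R}$, and finitely
many hermitian normal functionals $\gamma_{j}$ on $\alg{R}$, there is a
nonselective operation $T$ local to $\alg{R}$ such that
$\gamma_{j}\circ T=\gamma_{j}(I)\phi$ for all $j$.}

From now on, suppose that $\RA$ and $\RB$ are factors and form a \emph{split}
pair, i.e., that $AB\mapsto A\otimes B$ extends to an isomorphism of $\RAB$ onto
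their von Neumann tensor product. The Lemma already shows that Alice alone can
come as close to disentanglement as she likes. Any state $\rho$ is within
$\epsilon$ of a finite sum of tensor products of hermitian normal functionals.
Erasing the first factors of that sum gives
$\|\rho^{T_{A}}-\phi\otimes\rho|_{\RB}\|\leq 2\epsilon$. By the One-Sided
Result, she can never remove the error when $\rho$ comes from a vector cyclic
for $\RB$. We shall see that with Bob's help the error can be made to consist
of classical correlations only, provided the correlations in $\rho$ are
sufficiently summable.

Call a state $\rho$ \emph{summable} if there are positive normal functionals
$\alpha_{k}$ on $\RA$ and $\beta_{l}$ on $\RB$, and numbers $G_{kl}\in[-1,1]$,
such that on $\RAB$
\begin{equation}\label{eq:summable}
\rho=\sum_{k,l}G_{kl}\,\alpha_{k}\otimes\beta_{l},\qquad
\sum_{k}\|\alpha_{k}\|<\infty,\quad\sum_{l}\|\beta_{l}\|<\infty .
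\end{equation}
Hollands and Sanders (2018) used expansions into products to dominate the
vacuum by an unentangled functional, and so to bound its entanglement. We shall
use (\ref{eq:summable}) to remove the entanglement.

Let $\rho$ be summable, let $\phi$ and $\psi$ be any states of $\RA$ and $\RB$,
and let $0<\epsilon<1$. Choose $n$ so large that $\mu=\sum_{k>n}\alpha_{k}$ and
$\nu=\sum_{l>n}\beta_{l}$ satisfy $2\|\mu\|\|\nu\|\leq\epsilon$. Then
$\rho=\pi+\sigma$, where
\begin{align}
\sigma&=\sum_{k,l>n}(1+G_{kl})\,\alpha_{k}\otimes\beta_{l},\\
\pi&=\sum_{k\leq n}\alpha_{k}\otimes\Big(\sum_{l}G_{kl}\beta_{l}\Big)
+\sum_{l\leq n}\Big(\sum_{k>n}G_{kl}\alpha_{k}\Big)\otimes\beta_{l}
-\mu\otimes\nu .
\end{align}
Here $\sigma$ is a sum of positive products, with $\sigma(I)\leq\epsilon$. The
functional $\pi$ need not be positive, but it is a sum of only $2n+1$ products
of hermitian functionals. Let Alice apply the Erasure Lemma, with target
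$\phi$, to the $2n+1$ first factors together with $\rho|_{\RA}$. Let Bob do the
same, with target $\psi$, to the second factors together with $\rho|_{\RB}$.
Their joint operation $T=T_{A}\circ T_{B}$ acts on $\RAB$ as
$T_{A}\otimes T_{B}$, so $\pi\circ T=\pi(I)\,\phi\otimes\psi$. Hence
\begin{equation}\label{eq:disentangled}
\rho^{T}=(1-\sigma(I))\,\phi\otimes\psi
+\sum_{k,l>n}(1+G_{kl})\,(\alpha_{k}\circ T_{A})\otimes(\beta_{l}\circ T_{B}).
\end{equation}
Every term on the right is a positive product. So $\rho^{T}$ is a mixture of
products, within $2\epsilon$ of $\phi\otimes\psi$, and its restrictions to $\RA$
and $\RB$ are exactly $\phi$ and $\psi$.

If Alice and Bob share a random number, they can remove the remaining classical
correlations too. Call a countable convex combination of nonselective
operations $T_{A}\circ T_{B}$ a \emph{coordinated} operation. This time put
$\mu=\sum_{k}\alpha_{k}$ and $\nu=\sum_{l}\beta_{l}$, summing over all indices.
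Then $\mu\otimes\nu-\rho=\sum_{k,l}(1-G_{kl})\alpha_{k}\otimes\beta_{l}$ is a
sum of positive products, and $\lambda=(\|\mu\|\|\nu\|)^{-1}$ lies in $(0,1]$.
Given states $\phi$ and $\psi$, choose $T_{A}$ and $T_{B}$ with
$\mu\circ T_{A}=\|\mu\|\phi$ and $\nu\circ T_{B}=\|\nu\|\psi$. We get
\begin{equation}
\phi\otimes\psi=\lambda\,\rho\circ T_{A}\circ T_{B}+(1-\lambda)\sigma',
\end{equation}
where $\sigma'$ is a mixture of products. Applying this term by term, we can
write any mixture of products $\sigma_{j}$ as
$\lambda\,\rho\circ T_{j}+(1-\lambda)\sigma_{j+1}$, with $T_{j}$ coordinated and
$\sigma_{j+1}$ again a mixture of products. Since $\lambda$ depends only on the
expansion of $\rho$, iteration from any mixture of products $\sigma_{0}$ gives
\begin{equation}\label{eq:prepare}
\sigma_{0}=\rho\circ T,\qquad
T=\sum_{j\geq 0}\lambda(1-\lambda)^{j}\,T_{j},
\end{equation}
and $T$ is itself coordinated.

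It remains to show that physically interesting states are summable. Let
$H\geq 0$ be the Hamiltonian of the field. Strict spacelike separation of the
bounded regions $O_{A}$ and $O_{B}$ provides a $\delta>0$ such that
\begin{equation}\label{eq:commute}
[A,e^{itH}Be^{-itH}]=0\qquad(A\in\RA,\ B\in\RB,\ |t|\leq\delta).
\end{equation}
A linear map $\Theta$ between Banach spaces is nuclear if
$\Theta(X)=\sum_{k}\alpha_{k}(X)Y_{k}$ with
$\sum_{k}\|\alpha_{k}\|\|Y_{k}\|<\infty$, and the infimum of these sums is its
nuclear norm. Let $P$ be a projection commuting with $H$, such that $H_{0}=HP$
has finite norm $r$. We impose

\begin{quote}
\emph{Nuclearity on $P$:} There are $c,N>0$ such that, for $0<b\leq 1$, the map
$X\mapsto e^{-bH}XP$ from each of $\RA$ and $\RB$ into $\alg{B}(\Hs)$ has
nuclear norm at most $\exp(cb^{-N})$.
\end{quote}

\noindent When $P$ projects onto the vacuum vector, this is the condition of
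Buchholz and Wichmann (1986), in the form given by Buchholz \emph{et al}
(1987). For larger $P$ it is a quantitative condition of the kind studied by
Buchholz and Porrmann (1990), and we simply take it as a hypothesis. We claim
that every state $\rho$ with $\rho(P)=1$ is then summable. The idea of trading
(\ref{eq:commute}) for a rapidly decreasing function of $H$ is due to Buchholz
\emph{et al} (1987), and was applied to vacuum entanglement by Hollands and
Sanders (2018).

Fix $\kappa$ with $N/(N+1)<\kappa<1$. For $j\geq 1$, let $Q_{j}$ be the
spectral projection of $H$ for $[j-1,j)$, and let $b_{j}=j^{-1/(N+1)}$. Then
\begin{equation}
e^{-H^{\kappa}}XP=\sum_{j}\big(Q_{j}e^{-H^{\kappa}+b_{j}H}\big)\,e^{-b_{j}H}XP .
\end{equation}
The $j$th term has nuclear norm at most
$\exp[-(j-1)^{\kappa}+(1+c)j^{N/(N+1)}]$, and these numbers have a finite sum.
So we may write
\begin{equation}\label{eq:nuclear}
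e^{-H^{\kappa}}AP=\sum_{k}\alpha_{k}(A)Y_{k},\qquad
e^{-H^{\kappa}}BP=\sum_{l}\beta_{l}(B)Z_{l},
\end{equation}
with $\|Y_{k}\|,\|Z_{l}\|\leq 1$, and with $\sum_{k}\|\alpha_{k}\|$ and
$\sum_{l}\|\beta_{l}\|$ finite. The matrix elements of the left sides are normal
in $A$ and $B$, and taking the normal part of a functional is a linear
contraction. So we may replace each $\alpha_{k}$ and $\beta_{l}$ by its normal
part. Splitting each into four positive functionals, and absorbing the phases
into $Y_{k}$ and $Z_{l}$, we may also take them to be positive.

Next, fix $\kappa'\in(\kappa,1)$, and let $a_{j}=aj^{-1/\kappa'}$, with $a$
chosen so that $2\sum_{j}a_{j}=\delta$. Define the entire function
\begin{equation}
u(z)=u_{0}\prod_{j\geq 1}\Big(\frac{\sin a_{j}z}{a_{j}z}\Big)^{2}
=\int_{-\delta}^{\delta}e^{izt}\,dw(t),
\end{equation}
where the measure $w$ is $u_{0}>0$ times an infinite convolution of uniform
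distributions. The $j$th factor is bounded by
$e^{2a_{j}|\mathrm{Im}\,z|}\min(1,|a_{j}z|^{-2})$, and $a_{j}|z|\geq e$ whenever
$j\leq(a|z|/e)^{\kappa'}$. Therefore
$|u(z)|\leq C\exp[\delta|\mathrm{Im}\,z|-2(a|z|/e)^{\kappa'}]$. (Here and
below, $C$ denotes various constants independent of $z$, $s$ and $m$.) Cauchy's
estimates on circles of radius $r+1$ now give, for real $s$,
\begin{equation}\label{eq:cauchy}
|u^{(m)}(s)|\leq C\,m!\,(r+1)^{-m}e^{-3|s|^{\kappa}} .
\end{equation}
Choose $u_{0}$ so that $\int_{\mathbb{R}}u=1$, and put
$h(s)=\int_{-\infty}^{s}u$ and $g=1-h$.

By (\ref{eq:commute}), $PAe^{itH}BPe^{-itH_{0}}=e^{itH_{0}}PBe^{-itH}AP$ for
$|t|\leq\delta$. Expand $e^{\pm itH_{0}}$ in power series, multiply by
$e^{-ivt}$, and integrate against $dw(t)$. For every real $v$, this gives
\begin{equation}
\sum_{m}\frac{1}{m!}PA\,u^{(m)}(H-v)\,BP(-H_{0})^{m}
=\sum_{m}\frac{1}{m!}H_{0}^{m}PB\,u^{(m)}(-H-v)\,AP .
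\end{equation}
Integrating over $v\in[0,\infty)$ replaces $u^{(m)}(\pm H-v)$ by
$h^{(m)}(\pm H)$. The interchange of sum and integral is justified, in each
matrix element, by (\ref{eq:cauchy}) and the spectral theorem. Substituting
$h=1-g$ on the left, we obtain
\begin{equation}\label{eq:PABP}
PABP=\sum_{m}\frac{1}{m!}\Big[PA\,g^{(m)}(H)\,BP(-H_{0})^{m}
+H_{0}^{m}PB\,h^{(m)}(-H)\,AP\Big].
\end{equation}
For $s\geq 0$, both $g^{(m)}(s)=\int_{s}^{\infty}u^{(m)}$ and
$h^{(m)}(-s)=\int_{-\infty}^{-s}u^{(m)}$ are bounded in modulus by
$C\,m!\,(r+1)^{-m}e^{-2s^{\kappa}}$. Since $H\geq 0$, it follows that
\begin{equation}
\frac{g^{(m)}(H)}{m!}=e^{-H^{\kappa}}X_{m}e^{-H^{\kappa}},\qquad
\frac{h^{(m)}(-H)}{m!}=e^{-H^{\kappa}}X_{m}'e^{-H^{\kappa}},
\end{equation}
with $\|X_{m}\|,\|X_{m}'\|\leq C(r+1)^{-m}$. Insert these expressions into
(\ref{eq:PABP}), and use (\ref{eq:nuclear}) and its adjoint. If $\rho(P)=1$, the
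outcome is $\rho(AB)=\sum_{k,l}G_{kl}\alpha_{k}(A)\beta_{l}(B)$, where
\begin{equation}
G_{kl}=\sum_{m}\rho\big(Y_{k}^{*}X_{m}Z_{l}(-H_{0})^{m}
+H_{0}^{m}Z_{l}^{*}X_{m}'Y_{k}\big),\qquad|G_{kl}|\leq 2C(r+1).
\end{equation}
Because $\rho(AB)$ is real for self-adjoint $A$ and $B$, we may replace $G_{kl}$
by its real part. Rescaling the $\alpha_{k}$ then brings $G_{kl}$ into $[-1,1]$.
The two sides of (\ref{eq:summable}) are now normal functionals that agree on
all products $AB$, so they agree on $\RAB$. This proves the claim. Together
with (\ref{eq:disentangled}) and (\ref{eq:prepare}), it yields the

\result{Disentanglement Result: Let $O_{A}$ and $O_{B}$ be bounded, strictly
spacelike-separated regions whose algebras are factors and form a split pair.
Let $\rho$ be the vacuum of a theory satisfying the Buchholz-Wichmann
condition, or more generally any state with $\rho(P)=1$ for a bounded energy
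projection $P$ on which Nuclearity holds.

(a) There are nonselective operations $T_{A}$ local to $\alg{A}(O_{A})$ and
$T_{B}$ local to $\alg{A}(O_{B})$ such that $\rho^{T_{A}\circ T_{B}}$ is a
mixture of products across the regions. Its restrictions to the two regions may
be prescribed at will, and in particular may be those of $\rho$.

(b) Every product state across the regions, and every mixture of products, is
obtained exactly from $\rho$ by some coordinated operation.}

All the hypotheses hold for the vacuum of the free massive scalar field and any
two strictly spacelike-separated diamonds (Araki 1964; Buchholz 1974; Buchholz
and Wichmann 1986). So the One-Sided Result cannot be extended to two
experimenters, even ones who do not communicate, and the Two-Sided Generic
Result cannot be extended to all cyclic states. Neither experimenter can leave
part of their region unused, however. Suppose Bob's nonselective operation is
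confined to a subregion that is spacelike to some other open
$O\subseteq O_{B}$. It then has no effect on the state across $(O_{A},O)$, and
there the One-Sided Result guarantees that the vacuum's entanglement survives.

The operations we have constructed depend on the initial state and may have
infinitely many Kraus operators, and we have no bound on the energy they
require. We also do not know whether a pair of \emph{pure} operations can
disentangle the vacuum, or whether an exact product state can be reached
without shared randomness. But the question of principle has a definite
answer. Type III algebras do put exact isolation beyond a lone experimenter who
starts from the vacuum, and beyond any pair who start from a generic state.
They do not prevent two experimenters from isolating their portions of the
vacuum from each other, without either stepping outside their own region.

\begin{center}{\bf References}\end{center}
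\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{.1in}

Akemann, C. A., Anderson, J., and Pedersen, G. K. (1986), `Excising States of
$C^{*}$-Algebras', \emph{Canadian Journal of Mathematics} \textbf{38},
1239--1260.

Araki, H. (1964), `Type of von Neumann Algebra Associated with Free Field',
\emph{Progress of Theoretical Physics} \textbf{32}, 956--965.

Buchholz, D. (1974), `Product States for Local Algebras', \emph{Communications
in Mathematical Physics} \textbf{36}, 287--304.

Buchholz, D., D'Antoni, C., and Fredenhagen, K. (1987), `The Universal
Structure of Local Algebras', \emph{Communications in Mathematical Physics}
\textbf{111}, 123--135.

Buchholz, D. and Porrmann, M. (1990), `How Small is the Phase Space in Quantum
Field Theory?', \emph{Annales de l'Institut Henri Poincar\'{e} A} \textbf{52},
237--257.

Buchholz, D. and Wichmann, E. H. (1986), `Causal Independence and the
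Energy-Level Density of States in Local Quantum Field Theory',
\emph{Communications in Mathematical Physics} \textbf{106}, 321--344.

Clifton, R. and Halvorson, H. (2000), `Bipartite Mixed States of
Infinite-Dimensional Systems are Generically Nonseparable', \emph{Physical
Review A} \textbf{61}, 012108.

Clifton, R. and Halvorson, H. (2001), `Entanglement and Open Systems in
Algebraic Quantum Field Theory', \emph{Studies in History and Philosophy of
Modern Physics} \textbf{32}, 1--31; {\tt quant-ph/0001107}.

Connes, A. and St\o rmer, E. (1978), `Homogeneity of the State Space of Factors
of Type III$_{1}$', \emph{Journal of Functional Analysis} \textbf{28},
187--196.

Crann, J., Kribs, D. W., Levene, R. H., and Todorov, I. G. (2020), `State
Convertibility in the von Neumann Algebra Framework', \emph{Communications in
Mathematical Physics} \textbf{378}, 1123--1156.

Dasgupta, S. and Gupta, A. (2003), `An Elementary Proof of a Theorem of Johnson
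and Lindenstrauss', \emph{Random Structures and Algorithms} \textbf{22},
60--65.

Eisert, J., Simon, C., and Plenio, M. B. (2002), `On the Quantification of
Entanglement in Infinite-Dimensional Quantum Systems', \emph{Journal of Physics
A} \textbf{35}, 3911--3923.

Haagerup, U. and St\o rmer, E. (1990), `Equivalence of Normal States on von
Neumann Algebras and the Flow of Weights', \emph{Advances in Mathematics}
\textbf{83}, 180--262.

Halvorson, H. and Clifton, R. (2000), `Generic Bell Correlation between
Arbitrary Local Algebras in Quantum Field Theory', \emph{Journal of
Mathematical Physics} \textbf{41}, 1711--1717.

Halvorson, H. and M\"{u}ger, M. (2006), `Algebraic Quantum Field Theory',
{\tt math-ph/0602036}.

Hayden, P., Leung, D. W., and Winter, A. (2006), `Aspects of Generic
Entanglement', \emph{Communications in Mathematical Physics} \textbf{265},
95--117.

Hollands, S. and Sanders, K. (2018), \emph{Entanglement Measures and Their
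Properties in Quantum Field Theory} (Cham: Springer); {\tt arXiv:1702.04924}.

Kadison, R. V. and Pedersen, G. K. (1970), `Equivalence in Operator Algebras',
\emph{Mathematica Scandinavica} \textbf{27}, 205--222.

Kadison, R. V. and Ringrose, J. R. (1997), \emph{Fundamentals of the Theory of
Operator Algebras} (Providence: American Mathematical Society).

Kawahigashi, Y., Ogata, Y., and St\o rmer, E. (2013), `Normal States of Type
III Factors', {\tt arXiv:1301.5737}.

Keyl, M., Matsui, T., Schlingemann, D., and Werner, R. F. (2006),
`Entanglement, Haag-Duality and Type Properties of Infinite Quantum Spin
Chains', {\tt math-ph/0604071}.

Knill, E., Laflamme, R., and Viola, L. (2000), `Theory of Quantum Error
Correction for General Noise', \emph{Physical Review Letters} \textbf{84},
2525--2528.

Ohya, M. and Petz, D. (1993), \emph{Quantum Entropy and Its Use} (Berlin:
Springer).

Takesaki, M. (2003), \emph{Theory of Operator Algebras II} (Berlin: Springer).

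Valente, G. (2013), `Local Disentanglement in Relativistic Quantum Field
Theory', \emph{Studies in History and Philosophy of Modern Physics}
\textbf{44}, 424--432.

van Luijk, L., Stottmeister, A., Werner, R. F., and Wilming, H. (2024), `Pure
State Entanglement and von Neumann Algebras', {\tt arXiv:2409.17739}.

Verch, R. and Werner, R. F. (2005), `Distillability and Positivity of Partial
Transposes in General Quantum Field Systems', \emph{Reviews in Mathematical
Physics} \textbf{17}, 545--576; {\tt quant-ph/0403089}.

Werner, R. F. (1987), `Local Preparability of States and the Split Property in
Quantum Field Theory', \emph{Letters in Mathematical Physics} \textbf{13},
325--329.

\endgroup
\end{document}
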